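\documentclass{article}
\usepackage{amsmath,amssymb}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\cL{{\cal L}}
\def\cM{{\cal M}}
\def\cR{{\cal R}}
\def\cT{{\cal T}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cO{{\cal O}}
\def\W{\widehat W}
\def\db{\bar\partial}
\def\const{{\rm const.}\,}
\def\sh{\mathop{\rm sh}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Res{\mathop{\rm Res}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newenvironment{pf}{\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\begin{center}
{\Large\bf Solvability of the quantum Knizhnik-Zamolodchikov equation
and of the form factor axioms\\[1mm] for a general $S$-matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that Smirnov's form factor axioms can be solved, with polynomial
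growth in the momenta, for a general crossing symmetric solution of the
Yang-Baxter equation having limits at large real rapidity. No quantum group
symmetry or Hermitian structure is assumed. The minimal $N$-particle solutions
form a free module of rank $d^N$ over the symmetric Laurent polynomials, where
$d$ is the number of particle species. The residue equation is never
obstructed, so every minimal solution is the first member of a full tower.
For theories with the $\varphi^3$ property the bound state equation can be
imposed as well.
\end{abstract}

\section{Introduction}

Let $V$ be a complex vector space of finite dimension $d$, and let $\lambda>0$.
We study the following equations for a meromorphic function $F_N$ on $\C^N$
with values in $V^{\otimes N}$:
\begin{align}
F_N(\ldots,\beta_{j+1},\beta_j,\ldots)
&=S_j(\beta_j-\beta_{j+1})F_N(\ldots,\beta_j,\beta_{j+1},\ldots),\label{EX}\\
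F_N(\beta_N-\lambda i,\beta_1,\ldots,\beta_{N-1})
&=ZF_N(\beta_1,\ldots,\beta_N).\label{CY}
\end{align}
Here $S(\beta)\in{\rm End}(V\otimes V)$ is meromorphic on $\C$, and $S_j$ is
its action on the components $j,j+1$. The operator $Z$ is defined by
\[
Z(v_1\otimes\cdots\otimes v_N)=Dv_N\otimes v_1\otimes\cdots\otimes v_{N-1}
\]
with a fixed $D\in GL(V)$. Throughout, we assume the following.
\begin{itemize}
\item[(S1)] $S(\beta)$ commutes with $D\otimes D$, satisfies
$S(\beta)S(-\beta)=1$, and
\[
S_1(\alpha)S_2(\alpha+\beta)S_1(\beta)=S_2(\beta)S_1(\alpha+\beta)S_2(\alpha).
\]
\item[(S2)] For some $0<\kappa\le1$, $S(\beta)$ is holomorphic in
$|\Im\beta|\le\kappa$ and converges there uniformly to constant matrices as
$\Re\beta\to\pm\infty$.
\end{itemize}
Let $R(\beta)$ be $S(\beta)$ followed by the transposition of the two
components. Then (\ref{EX}) and (\ref{CY}) imply the quantum
Knizhnik-Zamolodchikov equation \cite{FR}
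\begin{align}
f(\ldots,\beta_r-\lambda i,\ldots)
={}&R_{r,r-1}(\beta_r-\beta_{r-1}-\lambda i)\cdots
R_{r,1}(\beta_r-\beta_1-\lambda i)\nonumber\\
&\times D_rR_{r,N}(\beta_r-\beta_N)\cdots R_{r,r+1}(\beta_r-\beta_{r+1})
f(\beta_1,\ldots,\beta_N).\label{QKZ}
\end{align}
Set
\[
\cT=\{\beta\in\C^N;\ \Im\beta_1\le\cdots\le\Im\beta_N\le\Im\beta_1+\lambda\}.
\]
We call a function {\it tame} if it is holomorphic near $\cT$ and is
$O(e^{c|\beta|})$ on $\cT$ for some $c$. A tame solution of (\ref{EX}) and
(\ref{CY}) is called {\it minimal}. We denote the space of minimal solutions
by $\cM_N$, with $\cM_0=\C$.

In the form factor bootstrap \cite{KW,S}, an operator is described by a tower
$(F_N)_{N\ge0}$ whose members are linked by a residue equation. For this
equation we take $\lambda\ge2\pi$ and make two more assumptions. The first is
crossing symmetry.
\begin{itemize}
\item[(S3)] A vector $C\in V\otimes V$ is given with $(D\otimes D)C=C$ and
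\[
S_1(\beta)S_2(\beta+\pi i)(C\otimes v)=v\otimes C\qquad(v\in V).
\]
\item[(S4)] In the physical strip $0\le\Im\beta\le\pi$, $S(\beta)$ has
finitely many poles, none on the boundary, and is $O(e^{c|\beta|})$ at
infinity.
\end{itemize}
The residue equation reads
\begin{align}
&\Res_{\beta_N=\beta_{N-1}+\pi i}F_N=F_{N-2}\otimes C\nonumber\\
&\qquad-\delta_{\lambda,2\pi}Z^{-1}S_{N-1}(\beta_{N-1}-\beta_{N-2})\cdots
S_2(\beta_{N-1}-\beta_1)(C\otimes F_{N-2}),\label{RES}
\end{align}
where $F_{N-2}=F_{N-2}(\beta_1,\ldots,\beta_{N-2})$. The case $\lambda=2\pi$
is that of Smirnov's axioms. The case $\lambda>2\pi$ describes operators at the
tip of a cone, such as branch point twist fields \cite{Ni2,CCD}.

For non-diagonal $S$-matrices these equations have been solved model by model,
through integral formulas adapted to a particular Lie algebra. See
\cite{S,L,KS} for the sine-Gordon model, \cite{S,T} for the $SU(n)$ Thirring
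model, and \cite{BFK} for the $O(n)$ sigma model. For
$U_q(\widehat{sl}_n)$ with $|q|=1$, Miwa and Takeyama \cite{MT} obtained
solutions of (\ref{QKZ}) at $\lambda=4\pi/n$ by the method of Tarasov and
Varchenko \cite{TV}. A fundamental system for generic parameters was given in
\cite{MTT}.

The counting of local operators \cite{CM,K,JMT} rests on the hypothesis that
every minimal solution is the first non-zero member of a tower. This is stated
explicitly as an assumption in \cite{JMT}. It has been verified by explicit
constructions in special cases, among them the hypergeometric solutions of the
$SU(2)$ Thirring model \cite{N,JMMT} and the Lee-Yang model \cite{DN}.

We prove the existence of minimal solutions and the hypothesis on towers from
the assumptions above alone.
Under (S1) and (S2), the space $\cM_N$ is a free module of rank $d^N$ over the
symmetric Laurent polynomials in
\[
z_j=e^{2\pi\beta_j/\lambda}\qquad(1\le j\le N)
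\]
(Theorem \ref{T1}). Under (S1)--(S4), every solution $(F_0,\ldots,F_{N-1})$ of
the axioms extends to an infinite tower (Theorem \ref{T2}). If $S$ has no poles
in the physical strip, these are all the axioms, and the freedom in $F_N$ is
exactly $\cM_N$. If $S$ has poles there, the $F_N$ are allowed corresponding
poles. For theories with the $\varphi^3$ property we solve the bound state
residue equation too (Theorem \ref{T3}).

The proofs do not give integral formulas. The growth exponent $c$ of $F_N$ may
depend on $N$, and nothing is claimed about the convergence of form factor
series. We do not treat more complicated fusion rules, such as those of the
$sl_n$ solitons with $n\ge4$.

We end with the sources of the method. Etingof \cite{E} glued vector bundles
from trigonometric $R$-matrices; see also \cite{Ch} for the underlying cocycle.
His base is a product of elliptic curves, since the multiplicative step lies
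inside the unit circle. Our base is $(\C^\times)^N$, and the main work is to
control the growth at infinity. For this we extend the Fredholm theory on
cylindrical ends \cite{LM} to the regions where the particles separate into
clusters. The splitting of (\ref{RES}) into two simple residues, used in
Section 4, appears in \cite{Ni1}.

\section{Bundle construction}

Write $\beta=x+iy$ with $x,y\in\R^N$. Let $\W=\W_N$ be the group of
transformations of $\C^N$ generated by the permutations $\mathfrak S_N$ and the
shifts $\lambda i\Z^N$. It is generated by the simple transpositions $s_j$ and
\[
\omega(\beta)=(\beta_N-\lambda i,\beta_1,\ldots,\beta_{N-1}).
\]
The defining relations are those of $\mathfrak S_N$, together with
$\omega s_j=s_{j+1}\omega$ for $j\le N-2$ and $\omega^2s_{N-1}=s_1\omega^2$.
By (S1), there are unique meromorphic matrices $J_w$ such that
\[
J_{s_j}(\beta)=S_j(\beta_j-\beta_{j+1}),\qquad J_\omega=Z,\qquad
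J_{ww'}(\beta)=J_w(w'\beta)J_{w'}(\beta).
\]
Thus $\W$ acts on meromorphic functions by $(wf)(w\beta)=J_w(\beta)f(\beta)$.
The equations (\ref{EX}) and (\ref{CY}) mean invariance under $\W$, and
(\ref{QKZ}) means invariance under the shifts.

We have $\cT=\R^N+iA$, where $A$ is a closed alcove for the walls
$y_j-y_k\in\lambda\Z$. The images of $A$ under $\W$ tile $\R^N$, and
$\omega A=A$. A reduced expression of $w$ shows the following.
\begin{itemize}
\item[$(*)$] $J_w(\beta)$ is a product of powers of $Z$ and of factors
$S(\pm(\beta_j-\beta_k-\lambda im))$, each acting on two components. There is
one factor for each wall $y_j-y_k=\lambda m$ that separates $A$ from $w^{-1}A$.
\end{itemize}

Let $A^+$ be the open $\kappa/4$-neighbourhood of $A$ in the maximum norm, and
set $\cT^+=\R^N+iA^+$. If $\beta$ and $w\beta$ both lie in $\cT^+$, then every
argument of $S$ in $(*)$ has imaginary part less than $\kappa/2$ in absolute
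value. Hence $J_w^{\pm1}$ is holomorphic and bounded on
$\cT^+\cap w^{-1}\cT^+$.

Let $\cL=\cL_N$ be the sheaf of germs of meromorphic functions $f$ such that
$J_wf$ is holomorphic on $w^{-1}\cT^+$ for every $w$. By the last paragraph it
is a holomorphic vector bundle on $\C^N$, with the charts $f\mapsto J_wf$. The
group $\W$ acts on $\cL$ and permutes the charts. Dividing by the shifts, we
obtain an $\mathfrak S_N$-equivariant bundle $E$ of rank $\nu=d^N$ on
\[
X=(\C/\lambda i\Z)^N\simeq(\C^\times)^N .
\]

Cover the compact torus $(\R/\lambda\Z)^N$ by finitely many small balls $U_a$,
each of which lifts to a chart. Then $E$ is trivialized on the sets
$\R^N\times U_a$. Its transition functions $g_{ab}$ are products as in $(*)$,
and are bounded together with their derivatives. We call a holomorphic section
{\it moderate} if it is $O(e^{c|x|})$ in these trivializations for some $c$.
A solution $f$ of (\ref{QKZ}) satisfies $f(\omega^N\beta)=D^{\otimes N}f(\beta)$,
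and $A$ is compact modulo $\omega^N$. Therefore $f$ is a moderate section of
$E$ if and only if $\sigma f$ is tame for all $\sigma\in\mathfrak S_N$.

Let $M$ be the space of moderate sections. It is a module over
\[
\cR=\C[z_1^{\pm1},\ldots,z_N^{\pm1}],
\]
which is the ring of moderate holomorphic functions on $X$. We have
\begin{equation}
\cM_N=M^{\mathfrak S_N}.\label{INV}
\end{equation}

Next we describe $E$ at infinity. Put $x_0=0$. For a non-empty proper subset
$I$ of $\{0,1,\ldots,N\}$, set
\begin{gather*}
h(x)=\max_{0\le j\le N}x_j-\min_{0\le j\le N}x_j,\\
h_I(x)=\max_{j\in I}x_j-\min_{k\notin I}x_k,\qquad
\gamma_I(x)=\min_{j\in I}x_j-\max_{k\notin I}x_k.
\end{gather*}
Define $e_I\in\Z^N$ by $(e_I)_j=1_I(j)-1_I(0)$, where $1_I$ is the indicator
function. The function $h$ is a norm on $\R^N$, and
\begin{equation}
h_I(x+te_I)=h_I(x)+t,\qquad h=h_I\ \hbox{ where }\gamma_I>0,\qquad
\max_I\gamma_I\ge h/N.\label{H}
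\end{equation}
By (S2) and $(*)$ the limits
\[
g^I_{ab}(\beta)=\lim_{t\to+\infty}g_{ab}(\beta+te_I)
\]
exist. They are obtained by replacing each factor $S$ that couples $I$ with its
complement by a constant. By (S2) and Cauchy's estimate,
\begin{equation}
g_{ab}-g^I_{ab}\to0\ \hbox{ with first derivatives, uniformly as }
\gamma_I(x)\to+\infty.\label{LIM}
\end{equation}
The $g^I_{ab}$ form a bounded holomorphic cocycle, and define a bundle $E_I$
on $X$. They are invariant under real translations along $e_I$. Being
holomorphic, they are locally constant on the complex lines in this direction.

The dual bundle $E^*$ has the same properties at infinity. We denote its module
of moderate sections by $M'$.

\section{Minimal solutions}

In the proofs of this section we rescale $\beta$ so that $\lambda=2\pi$.
We give $X$ the flat metric. We fix a smooth partition of unity $\chi_a(y)$
subordinate to the $U_a$, and give each of $E$ and $E_I$ the metric
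$|\phi|^2=\sum_a\chi_a|\phi_a|^2$, where $\phi_a$ is the expression in the
$a$-th chart. For $p>0$, we consider $L^2$ forms of type $(0,*)$ with the
weight $e^{-2ph}$ for $E$, and $e^{-2ph_I}$ for $E_I$. We write $\cD$ and
$\cD_I$ for the corresponding operators $\db+\db^*$.

\begin{lem}\label{L1}
For $p$ outside a discrete set, we have $\|\phi\|\le\const\|\cD_I\phi\|$ for
all smooth compactly supported forms $\phi$ with values in $E_I$.
\end{lem}
\begin{pf}
The charts of $E_I$ define a parallel transport along the complex lines in the
direction $e_I$. For $t\in\C$, let $(\tau_t\phi)(\beta)$ be the transport of
$\phi(\beta+te_I)$ to $\beta$. This is an action of $\C$. It commutes with
$\db$, and with the contraction $\iota$ by the vector field
$\sum_j(e_I)_j\partial/\partial\bar\beta_j$. In a chart one sees that
\[
\frac{\partial}{\partial\bar t}\tau_t\phi=\tau_t(\db\iota+\iota\db)\phi .
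\]
For real $t$ we have $\|\tau_t\phi\|=e^{pt}\|\phi\|$ by (\ref{H}). Transport
over a bounded distance involves a bounded number of transition functions.
Hence
\begin{equation}
\|\tau_t\|\le\const e^{p\Re t}\qquad(|\Im t|\le2\pi).\label{TAU}
\end{equation}

Translation by $2\pi ie_I$ is the identity on $X$, so $\tau_{2\pi i}$ is a
bounded holomorphic automorphism $\Theta$ of $E_I$. The coefficients of its
characteristic polynomial are bounded holomorphic functions on
$(\C^\times)^N$, and so they are constant. Write the eigenvalues as
$e^{2\pi i\mu}$, and exclude the values $p\in\Re\mu+\Z$. We can then choose all
$\mu$ with $p-1<\Re\mu<p$. There is a polynomial $\Lambda$ in $\Theta$ with
these eigenvalues $\mu$ and with $e^{2\pi i\Lambda}=\Theta$. Set
\[
G=-\frac1\pi\int_{\C/2\pi i\Z}\frac{e^{-t\Lambda}\tau_t}{e^t-1}\,d^2t .
\]
The singularity at $t=0$ is integrable. By (\ref{TAU}) and the choice of $\mu$,
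the norm of the integrand decays exponentially as $\Re t\to\pm\infty$. Thus $G$
is bounded, and it commutes with $\db$.

Apply the Cauchy-Pompeiu formula to the function
$t\mapsto e^{-t\Lambda}(\tau_t\phi)(\beta)$, which has compact support on the
cylinder. We get $\phi=\db G\iota\phi+G\iota\db\phi$. Therefore
\[
\|\phi\|^2=(G\iota\phi,\db^*\phi)+(G\iota\db\phi,\phi)
\le\const\|\phi\|\bigl(\|\db^*\phi\|+\|\db\phi\|\bigr).
\]
Since $\db\phi$ and $\db^*\phi$ are orthogonal, the lemma follows.
\end{pf}

Let $K_p$ be the complex of $E$-valued forms $\phi$ of type $(0,*)$ such that
$\phi$ and $\db\phi$ are square integrable with the weight $e^{-2ph}$.

\begin{prop}\label{P2}
For $p$ outside a discrete set, the cohomology of $K_p$ is finite dimensional.
\end{prop}
\begin{pf}
Take $p$ for which Lemma \ref{L1} holds for all $I$. By (\ref{H}), the open
cones $\Omega_I=\{\gamma_I>h/(2N)\}$ cover $\R^N\setminus\{0\}$, and $h=h_I$ on
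$\Omega_I$. Define a smooth bundle map $\Phi:E\to E_I$ by
\[
(\Phi\phi)_a=\sum_b\chi_bg^I_{ab}\phi_b
=\Bigl(\sum_b\chi_bg^I_{ab}g_{ba}\Bigr)\phi_a .
\]
Let $x\to\infty$ in $\Omega_I$. By (\ref{LIM}), the matrix in parentheses tends
to $1$, and the difference of the two metrics tends to $0$, both with first
derivatives. The operators $\cD$ and $\cD_I$ have the same principal symbol,
which acts as a scalar on the fibres. So $\Phi\cD-\cD_I\Phi$ has order zero,
and its coefficients tend to $0$. By Lemma \ref{L1}, there is $r_0$ such that
\begin{equation}
\|\phi\|\le\const\|\cD\phi\|\label{FAR}
\end{equation}
for smooth $\phi$ with compact support over $\Omega_I\cap\{h>r_0\}$.

Choose a smooth partition of unity $\psi_0+\sum_I\psi_I=1$ on $\R^N$ with
bounded gradients, such that $\psi_0$ has compact support and $\psi_I$ is
supported in $\Omega_I\cap\{h>1\}$. For an arbitrary smooth compactly supported
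$\phi$, apply (\ref{FAR}) to $\psi_I(x/r)\phi$ with $r>r_0$. The commutator of
$\cD$ and $\psi_I(x/r)$ is $O(1/r)$. For large $r$ we obtain
\[
\|\phi\|\le\const\bigl(\|\cD\phi\|+\|\psi_0(x/r)\phi\|\bigr).
\]
The metric of $X$ is complete and $h$ is Lipschitz. Hence this estimate extends
by density to the intersection of the domains of $\db$ and $\db^*$.

By the estimate, local ellipticity and Rellich's lemma, a bounded sequence
$\phi_k$ with $\cD\phi_k\to0$ has a convergent subsequence. It follows that
$\db$ has closed range and finite dimensional cohomology
\cite[Section 1.1]{H}.
\end{pf}

Set $K=\bigcup_pK_p$. This is a complex of $\cR$-modules. Its cohomology has
at most countable dimension over $\C$, by Proposition \ref{P2}. The mean value
inequality gives $H^0(K)=M$. For $\zeta\in(\C^\times)^N$, let
$\mathfrak m_\zeta\subset\cR$ be the maximal ideal of $\zeta$, and $E_\zeta$
the fibre of $E$.

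\begin{lem}\label{L3}
For $(\zeta_1,\ldots,\zeta_{N-1})$ in a dense set, the evaluation map
$M/\mathfrak m_\zeta M\to E_\zeta$ is injective for every $\zeta_N$, and is
bijective for all but countably many $\zeta_N$.
\end{lem}
\begin{pf}
Put $K^{(0)}=K$, and let $K^{(j)}$ be the mapping cone of $z_j-\zeta_j$ on
$K^{(j-1)}$. Thus $K^{(N)}$ is the total Koszul complex. We first show that
$H^0(K^{(N)})=E_\zeta$ for every $\zeta$.

Let $K_{\rm loc}$ be the complex of forms such that $\phi$ and $\db\phi$ are
locally square integrable. Take a smooth function $\chi$ on $X$ which is $0$
near $\zeta$ and $1$ outside a compact set, and put
$\xi_j=\chi\cdot(\bar z_j-\bar\zeta_j)/|z-\zeta|^2$. These functions and their
derivatives grow at most exponentially in $x$. So they act on each term of
$K_{\rm loc}/K$, and $\sum_j(z_j-\zeta_j)\xi_j=\chi$ acts there as the
identity. The Koszul complex of each term is therefore exact, and we may
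replace $K$ by $K_{\rm loc}$ in computing the cohomology of $K^{(N)}$.

Now $K_{\rm loc}$ consists of the global sections of a fine resolution of $E$.
The Koszul complex of the sheaf $E$ is a resolution of the skyscraper sheaf
$E_\zeta$. Hence $H^0(K^{(N)})=E_\zeta$, and the natural map from $H^0(K)$ is
the evaluation.

An operator on a space of countable dimension has at most countably many
eigenvalues. If $\zeta_j$ is not an eigenvalue of $z_j$ on $H^*(K^{(j-1)})$,
then
\[
H^*(K^{(j)})=H^*(K^{(j-1)})/(z_j-\zeta_j)H^*(K^{(j-1)}),
\]
which again has at most countable dimension. Choose
$\zeta_1,\ldots,\zeta_{N-1}$ successively in this way. For arbitrary $\zeta_N$,
the last cone gives an exact sequence
\[
0\to M/\mathfrak m_\zeta M\to E_\zeta\to
\ker\bigl(z_N-\zeta_N\,|\,H^1(K^{(N-1)})\bigr)\to0 .
\]
The last term vanishes for all but countably many $\zeta_N$.
\end{pf}

The same statement holds for $E^*$, and with any coordinate in place of $z_N$.

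\begin{lem}\label{L4}
Let $f$ be a holomorphic section of $E$, and let $0\ne\Delta\in\cR$. If
$\Delta f$ is moderate, so is $f$.
\end{lem}
\begin{pf}
The monomials of $\Delta$ span a finite dimensional space of functions of
$\beta$, stable under translations. Fix a norm on it, and a small ball around
$\beta=0$. For each non-zero $Q$ in this space, there is a circle in the ball,
centred at $0$ and lying in a complex line, on which $Q$ has no zero. The same
circle serves for all nearby $Q$. By compactness of the unit sphere and the
maximum principle,
\[
\|Q\|\,|g(0)|\le\const\sup_{\rm ball}|Qg|
\]
for all $Q$ and all holomorphic $g$. Apply this to $g=f(\beta+\cdot)$ in a
chart and to $Q=\Delta(\beta+\cdot)$, whose norm is at least
$\const e^{-c|x|}$.
\end{pf}

\begin{prop}\label{P5}
The $\cR$-module $M$ is free of rank $\nu$. A basis of $M$ is a basis of every
fibre of $E$, and the dual frame of $E^*$ is moderate.
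\end{prop}
\begin{pf}
By Lemma \ref{L3}, there are $f_1,\ldots,f_\nu\in M$ and
$f'_1,\ldots,f'_\nu\in M'$ which are bases of the fibres at a generic point.
The pairing of two moderate sections lies in $\cR$. So
$\Delta=\det\langle f'_k,f_j\rangle$ is a non-zero element of $\cR$, and
pairing with the $f'_k$ embeds $M$ in $\cR^\nu$. Thus $M$ is finitely generated
and torsion free of rank $\nu$. The same holds for $M'$.

In particular $\dim M/\mathfrak m_\zeta M\ge\nu$ for all $\zeta$. The injective
maps of Lemma \ref{L3} are therefore bijective. Hence $M$ generates $E$ at
every point of a dense family of lines in each coordinate direction.

The points where $M$ does not generate $E$ form an analytic subset of
$\{\Delta=0\}$. A component of codimension one would be an algebraic
hypersurface. But an algebraic hypersurface meets all lines of a non-empty open
family in some coordinate direction. Therefore $M$ generates $E$ outside a set
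of codimension at least two, and likewise $M'$ generates $E^*$.

Let $\cO$ be the sheaf of holomorphic functions on $X$. The sheaf
$M'\otimes_\cR\cO$ is torsion free of rank $\nu$, so its map to $E^*$ is an
isomorphism outside codimension two. Put $M''={\rm Hom}_\cR(M',\cR)$. Taking
duals and using Hartogs' theorem, we obtain
\[
M''\otimes_\cR\cO\simeq E
\]
on all of $X$. The analytic local rings are faithfully flat over the algebraic
ones, so $M''$ is projective. Finitely generated projective modules over a ring
$\C[t_1,\ldots,t_k,t_{k+1}^{\pm1},\ldots,t_N^{\pm1}]$ are free \cite{Sw}.
Hence $M''$ is free.

The elements of $M''$ are holomorphic sections $f$ of $E$ with
$\langle M',f\rangle\subset\cR$, and $M\subset M''$. For $f\in M''$, Cramer's
rule gives $\Delta f\in\sum_j\cR f_j$, so $f\in M$ by Lemma \ref{L4}. Thus
$M=M''$. Exchanging $E$ and $E^*$, we get $M'={\rm Hom}_\cR(M,\cR)$, which is
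the last assertion.
\end{pf}

We can now describe the solutions with a fixed number of particles.

\begin{theo}\label{T1}
Assume {\rm(S1)} and {\rm(S2)}, and let $\lambda>0$.
\begin{itemize}
\item[{\rm(i)}] The equation $(\ref{QKZ})$ has a meromorphic
$d^N\times d^N$ matrix solution $\Psi$ such that $\sigma\Psi$ and
$(\sigma\Psi)^{-1}$ are tame for all $\sigma\in\mathfrak S_N$.
\item[{\rm(ii)}] $\cM_N$ is a free module of rank $d^N$ over
$\cR^{\mathfrak S_N}$. The elements with a given growth exponent $c$ form a
finite dimensional space.
\end{itemize}
\end{theo}
\begin{pf}
For (i), take a basis of $M$ as the columns of $\Psi$.

The ring $\cR^{\mathfrak S_N}$ is generated by the elementary symmetric
polynomials and the inverse of the last one, and $\cR$ is finite and free over
it. By (\ref{INV}) and averaging, $\cM_N$ is a direct summand of $M$ over this
ring. So it is finitely generated and projective, hence free by \cite{Sw}. Its
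rank is $\nu$ by Galois descent for the fields of fractions. The last assertion
follows from Proposition \ref{P2} in degree zero.
\end{pf}

For example, the non-constant entries of the $R$-matrix of \cite{MT} are
\[
\frac{\sh\frac\pi\rho\beta}{\sh\frac\pi\rho(\beta-\frac{2\pi i}n)},\qquad
-\frac{e^{\pm\frac\pi\rho\beta}\sh\frac{2\pi^2i}{\rho n}}
{\sh\frac\pi\rho(\beta-\frac{2\pi i}n)},
\]
where $q=e^{-2\pi^2i/(\rho n)}$ and $\rho>0$. The condition (S2) holds whenever
$q^2\ne1$. So the theorem applies for every $\lambda>0$ and every invertible
diagonal $D$, including the case where $q$ is a root of unity.

\section{Residue equation}

From now on we assume (S1)--(S4) and $\lambda\ge2\pi$. These are standard
properties of the $S$-matrices of the sine-Gordon and $O(n)$ models \cite{ZZ},
the sausage model \cite{FOZ} and the $sl_n$ Toda solitons \cite{Ho}, at
couplings where no pole lies on the real line.

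Fix non-negative integers $m(u)$ for $0<\Im u<\pi$, almost all zero, such that
\begin{equation}
m(u)+m(\pi i-u)\ge\hbox{the order of the pole of $S$ at $u$}.\label{MU}
\end{equation}
For instance, $m(u)$ may be the order of the pole itself. The condition also
permits the sharing of each pole between the direct and the crossed channels,
as in \cite{DM}. Set
\[
B_N=\prod_{j\ne k}\prod_u\bigl(z_k-e^{2\pi u/\lambda}z_j\bigr)^{m(u)}.
\]
If $S$ has no poles in the physical strip, we take $B_N=1$.

Let $\cA$ be the set of affine functions
\[
\ell=\beta_k-\beta_j-\pi i-\lambda im\qquad(j\ne k,\ m\in\Z).
\]
It is a single $\W$-orbit. Put $H_\ell=\{\ell=0\}$. For $\lambda>2\pi$ these
hyperplanes are distinct. For $\lambda=2\pi$ each occurs twice, because
$-\ell\in\cA$. Their images in $X$ are finitely many hypersurfaces of the form
$z_k=\const z_j$. Let $P_N$ be the product of the linear equations of these
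hypersurfaces, each taken once. Note that $B_N$ does not vanish identically on
any of them.

A {\it tower} is a sequence $(F_N)_{N\ge0}$ which satisfies (\ref{EX}),
(\ref{CY}) and (\ref{RES}), and for which every $P_NB_NF_N$ is tame. A
{\it truncated tower} is a finite sequence $(F_0,\ldots,F_{N-1})$ with the
same properties.

We first express (\ref{RES}) in terms of $\cL$. Put
$\ell_j=\beta_{j+1}-\beta_j-\pi i$. Let
$C_j:V^{\otimes(N-2)}\to V^{\otimes N}$ insert $C$ in the components $j,j+1$.
For $\beta\in H_{\ell_j}$, let $\bar\beta$ denote the other $N-2$ variables.

\begin{lem}\label{L7}
Suppose that $w\in\W_N$ and $\ell_k\circ w=\ell_j$. Let $\bar w\in\W_{N-2}$ be
the induced transformation of the other variables. Then
$J_w(\beta)C_j=C_kJ_{\bar w}(\bar\beta)$ on $H_{\ell_j}$.
\end{lem}
\begin{pf}
Regard the pair $(\beta_j,\beta_{j+1})$ as a single letter. Then $w$ is a
product of the following moves and their inverses:
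\begin{itemize}
\item[(a)] a transposition of two adjacent letters other than the pair;
\item[(b)] $\omega$, when the pair is not the last letter;
\item[(c)] the passage of a neighbouring letter through the pair;
\item[(d)] $\omega^2$, when the pair is the last letter.
\end{itemize}
The identity is clear for (a) and (b). For (c) it is the crossing relation in
(S3), and for (d) it is $(D\otimes D)C=C$.
\end{pf}

Suppose that the chart $w^{-1}\cT^+$ meets $H_{\ell_j}$. Then $A$ and $w^{-1}A$
both lie in the slab $0\le y_{j+1}-y_j\le\lambda$. By $(*)$, the matrices
$J_w^{\pm1}$ restrict to meromorphic matrices on $H_{\ell_j}$. Hence $C_j$ is a
meromorphic bundle map on $H_{\ell_j}$ from the pull-back of $\cL_{N-2}$ to
$\cL_N$. Transporting it by $\W_N$, we obtain maps $C_\ell$ for all
$\ell\in\cA$. By Lemma \ref{L7}, they are well defined up to the action of
$\W_{N-2}$ on the source. If $F_{N-2}$ is invariant, the sections
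$C_\ell F_{N-2}$ are therefore well defined, and $\W_N$ permutes them.

If $H_\ell$ meets $\cT$, a power of $\omega$ brings $\ell$ to the form
$\beta_k-\beta_j-\pi i$ with $j<k$. In that case
\begin{equation}
C_\ell=S_{k-1}(\beta_k-\beta_{k-1})\cdots S_{j+1}(\beta_k-\beta_{j+1})C_j ,
\label{CL}
\end{equation}
where the other variables are kept in their order. On $H_\ell\cap\cT$, the
arguments of $S$ lie in the physical strip, and the other variables lie in the
set $\cT$ for $N-2$ particles.

For $\lambda=2\pi$ we have $-\ell_{N-1}=(\beta_N-\beta_1-\pi i)\circ\omega$.
By (\ref{CL}), the second term of (\ref{RES}) is $-C_{-\ell_{N-1}}F_{N-2}$.
So, for an invariant $F_N$ and every $\lambda\ge2\pi$, the equation (\ref{RES})
says that the polar part of $F_N$ along each hyperplane $H$ of the family is
\begin{equation}
\sum_{\ell\in\cA,\ H_\ell=H}\frac{C_\ell F_{N-2}}{\ell}.\label{POL}
\end{equation}
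Here and below, poles are those of sections of $\cL$.

The next proposition holds for any $\W$-stable set $\cA$ of functions
$\beta_k-\beta_j-\const$ which is finite modulo the shifts, with $P_N$ defined
from $\cA$ as above. Let $f_\ell$ $(\ell\in\cA)$ be meromorphic sections of
$\cL$ over $H_\ell$ which are permuted by $\W$. We call this family
{\it rational} if each $\Psi^{-1}f_\ell$ is a rational function of $z$. We call
it {\it closed} if there are meromorphic sections
\[
f_{\ell\ell'}=f_{\ell'\ell}
\]
over the codimension two intersections $H_\ell\cap H_{\ell'}$ such that the
polar part of $f_\ell$ along each irreducible divisor $L\subset H_\ell$ is
\[
\sum_{\ell'\in\cA,\ H_\ell\cap H_{\ell'}=L}\frac{f_{\ell\ell'}}{\ell'} .
\]

\begin{prop}\label{P8}
For a rational closed family there is a $\W$-invariant meromorphic function
$F$ such that $P_NF$ is tame, and the polar part of $F$ along each hyperplane
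$H$ of the family is $\sum_{H_\ell=H}f_\ell/\ell$.
\end{prop}
\begin{pf}
We first solve the problem near a generic point of a divisor $L$ in one of the
hyperplanes. Only the $\ell$ vanishing on $L$ matter. Extend the
$f_{\ell\ell'}$ holomorphically to a neighbourhood of the point, keeping them
symmetric. The section
\[
f^0_\ell=f_\ell-\sum_{\ell'}f_{\ell\ell'}/\ell'
\]
is holomorphic on $H_\ell$, and we extend it too. Then
\[
\sum_{\{\ell,\ell'\}}\frac{f_{\ell\ell'}}{\ell\ell'}
+\sum_\ell\frac{f^0_\ell}{\ell}
\]
has the required polar parts. The first sum is over unordered pairs.

Now write $P_N=Q_1\cdots Q_r$ with linear factors $Q_a$. The required polar
part along $X_a=\{Q_a=0\}\subset X$ has the form $\Psi g_a/P_N$, where $g_a$ is
a vector of rational functions on $X_a$. We construct $g\in\cR^\nu$ with
$g|_{X_a}=g_a$ for all $a$, by induction.

Suppose that $g|_{X_b}=g_b$ for $b<a$. Near a generic point of any divisor in
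$X_a$ there is a local solution $\Psi g'/P_N$ with holomorphic $g'$, and $g'-g$
is divisible by $Q_1\cdots Q_{a-1}$. Hence the rational function
\[
\frac{g_a-g}{Q_1\cdots Q_{a-1}}
\]
on $X_a$ has no polar divisor. Since $X_a\simeq(\C^\times)^{N-1}$, it is the
restriction of some $g''\in\cR^\nu$. Replacing $g$ by
$g+Q_1\cdots Q_{a-1}g''$ completes the step.

The function $\Psi g/P_N$ is invariant under the shifts and has the required
polar parts. Its average over $\mathfrak S_N$ is the desired $F$.
\end{pf}

Combining this proposition with Theorem \ref{T1}, we obtain the main result.

\begin{theo}\label{T2}
Assume {\rm(S1)--(S4)}, and let $\lambda\ge2\pi$. Every truncated tower
$(F_0,\ldots,F_{N-1})$ extends to a tower. The possible $F_N$ form an affine
space over $B_N^{-1}\cM_N$. In particular, every element of this free module of
rank $d^N$ is the $N$-th member of a tower whose lower members vanish.
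\end{theo}
\begin{pf}
It suffices to construct $F_N$, since the step can be repeated. For $N\le1$
there is no residue equation. For $N\ge2$, we show that the family
$f_\ell=B_NC_\ell F_{N-2}$ is rational and closed.

Consider the formula (\ref{CL}) near $H_\ell\cap\cT$. Suppose that $j<s<k$ and
that the factor $S(\beta_k-\beta_s)$ has a pole at $\beta_k-\beta_s=u$. Then
$\beta_s-\beta_j=\pi i-u$. The factors of $B_N$ attached to the pairs $(s,k)$
and $(j,s)$ vanish there to total order at least $m(u)+m(\pi i-u)$. By
(\ref{MU}) they cancel the pole. Different $s$ use different factors, and none
of these factors belongs to $B_{N-2}$, taken in the other variables.

Every point of $H_\ell$ is carried into $\cT$ by $\W$. Hence
$(B_N/B_{N-2})C_\ell$ is a holomorphic bundle map on all of $H_\ell$, and by
(S4) it grows at most exponentially. So $P_{N-2}f_\ell$ is a moderate section
over the image of $H_\ell$ in $X$. By Theorem \ref{T1} (i), its coordinates in
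the frame $\Psi$ are Laurent polynomials. The family is therefore rational.

The poles of $f_\ell$ come only from those of $B_{N-2}F_{N-2}$. They are given
by (\ref{POL}) for $N-2$ particles. Thus the polar parts of $f_\ell$ have the
required form, with
\[
f_{\ell\ell'}=B_NC_\ell C_{\ell'}F_{N-4}
\]
if $\ell$ and $\ell'$ involve four distinct variables, and $f_{\ell\ell'}=0$
otherwise. These sections are permuted by $\W$. To prove
$f_{\ell\ell'}=f_{\ell'\ell}$, we may therefore take $\ell=\ell_{N-1}$ and
$\ell'=\ell_{N-3}$. Their intersection meets $\cT$, since $\lambda\ge2\pi$.
In the chart $\cT^+$ both sides are equal to $B_NF_{N-4}\otimes C\otimes C$.
So the family is closed.

Let $F$ be given by Proposition \ref{P8}. Then $F_N=F/B_N$ is invariant and has
the polar parts (\ref{POL}), so it extends the truncated tower. The difference
of two extensions, multiplied by $B_N$, is a holomorphic section of $E$. It is
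moderate by Lemma \ref{L4}, and so it lies in $\cM_N$. Conversely, any element
of $B_N^{-1}\cM_N$ may be added to $F_N$.
\end{pf}

Lorentz covariance can be imposed when $D$ is diagonalizable. Suppose that the
members of the truncated tower have spin $s$, that is, they are fixed by the
operators
\[
(\theta_tF)(\beta)=e^{-st}F(\beta_1+t,\beta_2+t,\ldots)\qquad(t\in\C).
\]
Then $\theta_t$ preserves the affine space of extensions. The operator
$\theta_{-\lambda i}$ acts on it by the diagonalizable matrix
$e^{s\lambda i}D^{\otimes N}$. The projection onto the fixed vectors of this
matrix is a polynomial in it whose coefficients add up to $1$, so it also
preserves the affine space. Applying the projection, and averaging $\theta_t$
over the segment from $0$ to $-\lambda i$, we obtain an extension of spin $s$.

\section{Bound states}

Put $\eta=\pi i/3$. In addition to (S1)--(S4), we now assume the following.
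\begin{itemize}
\item[(S5)] The only poles of $S$ in the physical strip are simple poles at
$\eta$ and $2\eta$. There are linear maps $\mu:V\otimes V\to V$ and
$\Gamma:V\to V\otimes V$ with
\begin{gather}
\Gamma v=\mu_1(v\otimes C)=\mu_2(C\otimes v),\label{B1}\\
\Res_{\beta=2\eta}S=\Gamma\mu,\qquad
\Res_{\beta=\eta}S=-\mu_1\Gamma_2,\label{B2}\\
S_1(\beta-\eta)S_2(\beta+\eta)\Gamma_1=\Gamma_2S(\beta),\qquad
(D\otimes D)\Gamma=\Gamma D.\label{B3}
\end{gather}
\end{itemize}
Here $\mu_j$ acts on the components $j,j+1$, and $\Gamma_j$ on the component
$j$. These are the bootstrap equations of a theory with the $\varphi^3$
property, written for a general matrix $S$. The simplest examples are the
Lee-Yang, Bullough-Dodd and three-state Potts models. The $sl_3$ Toda solitons
\cite{Ho} have the same fusion rule with a non-diagonal $S$-matrix.
From (\ref{B1}) we get
\begin{equation}
\Gamma_1C=\Gamma_2C,\qquad\mu_1\Gamma_2=\mu_2\Gamma_1 .\label{B4}
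\end{equation}
Indeed, both sides of the first equality are $\mu_2(C\otimes C)$. Both sides of
the second send $v\otimes v'$ to $(\mu\otimes\mu)(v\otimes C\otimes v')$.

We enlarge $\cA$ by the functions $\beta_k-\beta_j-2\eta-\lambda im$, and
enlarge $P_N$ accordingly. In this section a tower is a sequence $(F_N)$ such
that every $P_NF_N$ is tame, and which satisfies (\ref{EX}), (\ref{CY}),
(\ref{RES}) and
\begin{equation}
\Res_{\beta_N=\beta_{N-1}+2\eta}F_N
=\Gamma_{N-1}F_{N-1}(\beta_1,\ldots,\beta_{N-2},\beta_{N-1}+\eta).\label{BS}
\end{equation}

\begin{theo}\label{T3}
Assume {\rm(S1)--(S5)}, and let $\lambda\ge2\pi$. With the bound state equation
$(\ref{BS})$ included in the axioms, every truncated tower
$(F_0,\ldots,F_{N-1})$ extends to a tower. The possible $F_N$ form an affine
space over $\cM_N$.
\end{theo}
\begin{pf}
On the hyperplane $\beta_{j+1}=\beta_j+2\eta$, replace the pair by the fused
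variable $\beta_j+\eta$. Lemma \ref{L7} then holds for $\Gamma_j$, with
$\bar w\in\W_{N-1}$. The moves (c) and (d) are covered by (\ref{B3}). As
before, we obtain meromorphic bundle maps $\Gamma_\ell$ for the new functions
$\ell$. Set $f_\ell=\Gamma_\ell F_{N-1}$ for these, and
$f_\ell=C_\ell F_{N-2}$ for the old ones. The equations (\ref{RES}) and
(\ref{BS}) say that the polar parts of $F_N$ are $\sum f_\ell/\ell$. As in
Theorem \ref{T2}, it suffices to show that this family is rational and closed.

Let $\ell=\beta_k-\beta_j-2\eta$ with $j<k$, and consider a point of
$H_\ell\cap\cT$. Place the fused variable among the others in the order of the
imaginary parts. Then $\Gamma_\ell$ is $\Gamma$ followed by factors
$S(\beta_s-\beta_j)$ for the intermediate variables to its left, and
$S(\beta_k-\beta_s)$ for those to its right. The arguments have imaginary parts
in $[0,\pi/3]$. So the only poles of $\Gamma_\ell$ near $\cT$ are simple poles
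at $\beta_s=\beta_j+\eta$ with $j<s<k$. Similarly, by (\ref{CL}), the only
poles of $C_\ell$ are simple poles at $\beta_s=\beta_j+\eta$ and
$\beta_s=\beta_j+2\eta$. After clearing these poles and those of $F_{N-1}$ or
$F_{N-2}$ by a Laurent polynomial, $f_\ell$ becomes moderate. Hence the family
is rational.

The polar terms of the $f_\ell$ are of three kinds:
\begin{itemize}
\item[(i)] terms of $F_{N-1}$ or $F_{N-2}$ which involve no fused variable;
\item[(ii)] terms of $F_{N-1}$ which involve the fused variable, and the poles
of $C_\ell$;
\item[(iii)] the poles of $\Gamma_\ell$.
\end{itemize}
By equivariance, it is enough to examine one term in each $\W$-orbit.

A term of kind (i) belongs to a pair $\ell,\ell'$ in four distinct variables.
We may take these to be the last four variables, with each pair adjacent. Then
$f_{\ell\ell'}=f_{\ell'\ell}$, because insertions of $C$ or $\Gamma$ in
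different places commute.

For (ii) and (iii), we may take the three variables involved to be the last
three, and we call them $a,b,c$. We omit the other variables and their tensor
components from the notation. All intersections considered below meet $\cT$, so
we compute in the chart $\cT^+$. Put
\[
\ell^1=b-a-2\eta,\qquad\ell^2=c-b-2\eta,\qquad\ell^3=c-a-3\eta .
\]
The corresponding sections are
\begin{gather*}
f_{\ell^1}=\Gamma_1F_{N-1}(a+\eta,c),\qquad
f_{\ell^2}=\Gamma_2F_{N-1}(a,b+\eta),\\
f_{\ell^3}=S_1(b-a)\bigl(F_{N-2}(b)\otimes C\bigr)
=S_2(c-b)\bigl(C\otimes F_{N-2}(b)\bigr).
\end{gather*}
There are six orbits of terms of kind (ii). Four come from $F_{N-1}$: the
second variable lies above or below the fused one, at the distance $2\eta$ or
$3\eta$. Two come from $C_\ell$. From (\ref{POL}), (\ref{BS}) and (\ref{B2}),
their coefficients are
\begin{align*}
f_{\ell^1\ell^2}&=F_{N-3}\otimes\Gamma_1C,&
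f_{\ell^2\ell^1}&=F_{N-3}\otimes\Gamma_2C,\\
f_{\ell^1\ell^3}&=\Gamma_1\Gamma F_{N-2}(b),&
f_{\ell^3\ell^1}&=\Gamma_1\mu_1\bigl(F_{N-2}(b)\otimes C\bigr),\\
f_{\ell^2\ell^3}&=\Gamma_2\Gamma F_{N-2}(b),&
f_{\ell^3\ell^2}&=\Gamma_2\mu_2\bigl(C\otimes F_{N-2}(b)\bigr).
\end{align*}
The two entries in each line agree, by (\ref{B4}) and (\ref{B1}).

Finally we show that the terms of kind (iii) vanish. For $\ell=c-a-2\eta$ we
have
\[
f_\ell=S_1(b-a)\Gamma_2F_{N-1}(b,a+\eta)=S_2(c-b)\Gamma_1F_{N-1}(a+\eta,b).
\]
At a generic point of the divisor $b=a+\eta$ the function $F_{N-1}$ is
holomorphic. Let $v$ be its value there, and let $Y$ be the residue of $S$ at
$\eta$. The first expression gives $Y_1\Gamma_2v$ for the residue of $f_\ell$
in $b$, and the second gives $-Y_2\Gamma_1v$. On the other hand, (\ref{B2}) and
(\ref{B4}) give
\[
Y_1\Gamma_2=-(1\otimes\mu\otimes1)(\Gamma\otimes\Gamma)=Y_2\Gamma_1 .
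\]
So the residue equals its negative, and is zero.

The family is therefore closed, and Proposition \ref{P8} gives $F_N$. Two
extensions differ by an arbitrary element of $\cM_N$, by Lemma \ref{L4}.
\end{pf}

\begin{thebibliography}{99}
\bibitem{BFK} H. Babujian, A. Foerster and M. Karowski,
Exact form factors of the $O(N)$ $\sigma$-model, arXiv:1308.1459.
\bibitem{CCD} J. Cardy, O. Castro-Alvaredo and B. Doyon,
Form factors of branch-point twist fields in quantum integrable models and
entanglement entropy, J. Stat. Phys. {\bf130} (2008), 129--168.
\bibitem{CM} J. Cardy and G. Mussardo,
Form factors of descendent operators in perturbed conformal field theories,
Nucl. Phys. {\bf B340} (1990), 387--402.
\bibitem{Ch} I. Cherednik,
Quantum Knizhnik-Zamolodchikov equations and affine root systems,
Commun. Math. Phys. {\bf150} (1992), 109--136.
\bibitem{DM} G. Delfino and G. Mussardo,
The spin-spin correlation function in the two-dimensional Ising model in a
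magnetic field at $T=T_c$, Nucl. Phys. {\bf B455} (1995), 724--758.
\bibitem{DN} G. Delfino and G. Niccoli,
Isomorphism of critical and off-critical operator spaces in two-dimensional
quantum field theory, Nucl. Phys. {\bf B799} (2008), 364--378.
\bibitem{E} P. Etingof,
Quantum Knizhnik-Zamolodchikov equations and holomorphic vector bundles,
Duke Math. J. {\bf70} (1993), arXiv:hep-th/9303066.
\bibitem{FOZ} V. Fateev, E. Onofri and Al. Zamolodchikov,
Integrable deformations of the $O(3)$ sigma model. The sausage model,
Nucl. Phys. {\bf B406} (1993), 521--565.
\bibitem{FR} I. Frenkel and N. Reshetikhin,
Quantum affine algebras and holonomic difference equations,
Commun. Math. Phys. {\bf146} (1992), 1--60.
\bibitem{Ho} T. Hollowood,
Quantizing $SL(N)$ solitons and the Hecke algebra, arXiv:hep-th/9203076.
\bibitem{H} L. H\"ormander,
$L^2$ estimates and existence theorems for the $\bar\partial$ operator,
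Acta Math. {\bf113} (1965), 89--152.
\bibitem{JMMT} M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama,
Form factors and action of $U_{\sqrt{-1}}(\widetilde{sl}_2)$ on
$\infty$-cycles, arXiv:math/0305323.
\bibitem{JMT} M. Jimbo, T. Miwa and Y. Takeyama,
Counting minimal form factors of the restricted sine-Gordon model,
arXiv:math-ph/0303059.
\bibitem{KW} M. Karowski and P. Weisz,
Exact form factors in $(1+1)$-dimensional field theoretic models with soliton
behaviour, Nucl. Phys. {\bf B139} (1978), 455--476.
\bibitem{K} A. Koubek,
The space of local operators in perturbed conformal field theories,
Nucl. Phys. {\bf B435} (1995), 703--734.
\bibitem{KS} K. K. Kozlowski and A. Simon,
Form factors of field exponentials in the $1+1$ dimensional Sine-Gordon model,
arXiv:2608.14365.
\bibitem{LM} R. Lockhart and R. McOwen,
Elliptic differential operators on noncompact manifolds,
Ann. Scuola Norm. Sup. Pisa {\bf12} (1985), 409--447.
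\bibitem{L} S. Lukyanov,
Free field representation for massive integrable models,
Commun. Math. Phys. {\bf167} (1995), 183--226.
\bibitem{MT} T. Miwa and Y. Takeyama,
The integral formula for the solutions of the quantum Knizhnik-Zamolodchikov
equation associated with $U_q(\widehat{sl}_n)$ for $|q|=1$,
arXiv preprint (1999).
\bibitem{MTT} T. Miwa, Y. Takeyama and V. Tarasov,
Determinant formula for solutions of the $U_q(sl_n)$ qKZ equation at $|q|=1$,
arXiv:math/9905137.
\bibitem{N} A. Nakayashiki,
The chiral space of local operators in $SU(2)$-invariant Thirring model,
arXiv:math/0303192.
\bibitem{Ni1} M. Niedermaier,
An algebraic approach to form factors, arXiv:hep-th/9412166.
\bibitem{Ni2} M. Niedermaier,
Varying the Unruh temperature in integrable quantum field theories,
Nucl. Phys. {\bf B535} (1998), 621--649.
\bibitem{S} F. Smirnov,
{\it Form factors in completely integrable models of quantum field theory},
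World Scientific, 1992.
\bibitem{Sw} R. Swan,
Projective modules over Laurent polynomial rings,
Trans. Amer. Math. Soc. {\bf237} (1978), 111--120.
\bibitem{T} Y. Takeyama,
Form factors of $SU(N)$ invariant Thirring model, arXiv:math-ph/0112025.
\bibitem{TV} V. Tarasov and A. Varchenko,
Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic
quantum groups, Ast\'erisque {\bf246} (1997).
\bibitem{ZZ} A. Zamolodchikov and Al. Zamolodchikov,
Factorized $S$-matrices in two dimensions as the exact solutions of certain
relativistic quantum field theory models, Ann. Phys. {\bf120} (1979), 253--291.
\end{thebibliography}

\end{document}
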